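# Bud generating systems from one bijection and one dimension count

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giraudo expanded the hook, syntactic and synchronous series of a bud generating system as sums over syntax trees. He deduced two counting recurrences and the algebraicity of the generating series of an unambiguous system. We give a short, self-contained proof of all six theorems under a weaker hypothesis. The three expansions come from one bijection. Algebraicity follows by linear algebra, because the tree series is the inverse of a polynomial map.

## 1. The theorem

### Systems and trees

Let $A=\{1,\dots,k\}$ be a set of colors and let $\mathcal C$ be a nonsymmetric $A$-colored set operad. Each $x\in\mathcal C$ has an output color and a word of input colors, whose length $|x|\ge1$ is its *arity*. The *type* of $x$ is the vector in $\mathcal T=\mathbb N^k\setminus\{0\}$ that counts its inputs of each color. We write $1_a$ for the units, $x\circ_i z$ for partial composition and $x\circ[z_1,\dots,z_{|x|}]$ for full composition. Compositions are defined when the colors match.

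A *system* consists of a finite set $R\subseteq\mathcal C$ of rules and two sets $I,T\subseteq A$. Giraudo's bud generating systems [6] are the case $\mathcal C(n)=A\times\mathcal O(n)\times A^n$, where $\mathcal O$ is an ordinary operad.

An element is *admissible* if its output color is in $I$ and all its input colors are in $T$. The *language* $L$ consists of the admissible elements reachable from a unit by steps $x\to x\circ_i\rho$ with $\rho\in R$.

A *tree* is either a single leaf of some color $a$ (a *trivial* tree), or $\rho(\tau_1,\dots,\tau_m)$, where $\rho$ is a rule of arity $m$ and the $\tau_i$ are trees whose output colors match its inputs. Their *values* are, respectively, $1_a$ and
$$\operatorname{ev}\rho(\tau_1,\dots,\tau_m)=\rho\circ[\operatorname{ev}\tau_1,\dots,\operatorname{ev}\tau_m].$$
A tree inherits its colors and admissibility from its value. "Node" always means internal node. We write $\deg\tau$ for the number of nodes and put $\tau!=\prod_v\deg\tau_v$, where $\tau_v$ is the subtree rooted at the node $v$. A tree is *perfect* if all its leaves have the same depth.

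### Series

Fix a field $K$ of characteristic zero. A *series* is a formal sum $f=\sum_{x\in\mathcal C}f(x)\,x$ over $K$ with finitely many terms in each arity. This is no restriction when every $\mathcal C(n)$ is finite. Summing over all defined composites, put
$$f\curvearrowleft h=\sum f(x)h(z)\;x\circ_i z,\qquad
f\odot h=\sum f(x)h(z_1)\cdots h(z_{|x|})\;x\circ[z_1,\dots,z_{|x|}].$$
These are series, since the arity of a composite is at least that of each factor.

Let $u=\sum_{a\in A}1_a$ and $r=\sum_{\rho\in R}\rho$. The product $\odot$ is linear on the left and has unit $u$. It is associative, since both bracketings of a triple product sum over the same three-layer composites. Hence two-sided inverses are unique when they exist.

For either product $*$, let $r^{*0}=u$ and $r^{*(n+1)}=r^{*n}*r$. Let $\operatorname{adm}f$ be the part of $f$ supported on admissible elements. By the unit laws, this equals $(\sum_{a\in I}1_a)\odot f\odot(\sum_{a\in T}1_a)$, the form used in [6]. Giraudo's three series are
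$$\mathrm{hook}=\operatorname{adm}\sum_{n\ge0}r^{\curvearrowleft n},\qquad
\mathrm{synt}=\operatorname{adm}\big((u-r)^{\odot-1}\big),\qquad
\mathrm{sync}=\operatorname{adm}\sum_{n\ge0}r^{\odot n}.$$
The system is *unambiguous* if every coefficient of $\mathrm{synt}$ is $0$ or $1$.

For the recurrences, let $\chi_{a,\gamma}$ be the number of rules with output $a$ and type $\gamma$, and let $e_a$ be the $a$-th unit vector. For a finitely supported map $\phi:A\times\mathcal T\to\mathbb N$, put
$$m(\phi)_b=\sum_\gamma\phi(b,\gamma),\qquad
\operatorname{wt}\phi=\sum_{b,\gamma}\phi(b,\gamma)\,\gamma,\qquad
M(\phi)=\frac{\prod_b m(\phi)_b!}{\prod_{b,\gamma}\phi(b,\gamma)!}.$$

### Statement

Giraudo assumes that every $\mathcal O(n)$ is finite, and that each element is the value of only finitely many trees built from unary rules. We assume only:

> **(H)** There are finitely many trees with one leaf.

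His assumptions imply (H), because they make $\operatorname{ev}$ a map with finite fibers from the one-leaf trees to the finite set $\mathcal C(1)$.

**Theorem.** *Under* (H), *the three series are well defined and the following hold.*

**(a)** $\displaystyle \mathrm{hook}=\sum_{\tau\text{ admissible}}\frac{(\deg\tau)!}{\tau!}\,\operatorname{ev}\tau.$

**(b)** $\displaystyle \mathrm{synt}=\sum_{\tau\text{ admissible}}\operatorname{ev}\tau.$

**(c)** $\displaystyle \mathrm{sync}=\sum_{\tau\text{ admissible and perfect}}\operatorname{ev}\tau.$

**(d)** *If the system is unambiguous, then $\sum_{x\in L}t^{|x|}$ is algebraic over $\mathbb Q(t)$.*

**(e)** *Each of the following recurrences, indexed by $(a,\alpha)\in A\times\mathcal T$, has exactly one solution:*
$$F_{a,\alpha}=\delta_{\alpha,e_a}+\sum_{\operatorname{wt}\phi=\alpha}M(\phi)\,\chi_{a,m(\phi)}\prod_{b,\gamma}F_{b,\gamma}^{\,\phi(b,\gamma)},$$
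$$G_{a,\alpha}=\delta_{\alpha,e_a}+\sum_{\operatorname{wt}\phi=\alpha}M(\phi)\,G_{a,m(\phi)}\prod_{b,\gamma}\chi_{b,\gamma}^{\,\phi(b,\gamma)}.$$
*If $a\in I$ and $\alpha$ is supported on $T$, then $F_{a,\alpha}$ is the sum of the coefficients in $\mathrm{synt}$ of the elements with output $a$ and type $\alpha$. The same holds for $G_{a,\alpha}$ and $\mathrm{sync}$.*

The paper [6] does not single out one main theorem, so this statement includes all six of its theorems. Parts (a)–(d) are Theorems 3.3.5, 3.3.9, 3.4.4 and 3.3.13 of the arXiv version. Part (e) contains Theorems 3.3.14 and 3.4.8.

## 2. Previous proofs and what is new

**The expansions.** The results are due to Giraudo [6]; see also [7]. His proofs of (a)–(c) pass through fourteen auxiliary statements and Knuth's hook formula. They derive a separate coefficient recurrence in $\mathcal C$ for each series. The recurrence is then matched with paths in a derivation graph, or solved by induction on the largest degree of a tree with a given value. I know of no later simplification of these proofs. Viewing a grammar as a map out of a free operad, as we do, is a standard idea, developed in depth by Melliès and Zeilberger [10].

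**Algebraicity.** The proof of (d) in [6] obtains a polynomial system. It then infers, without further argument, that the solution and its specialization are algebraic. These steps have real content: (d) includes the Chomsky–Schützenberger enumeration theorem [5] for grammars without empty productions or unit cycles.

The established proofs of that theorem use elimination theory (Kuich and Salomaa [9]), Gröbner bases (Panholzer [11]), or the Jacobian criterion for algebraic field extensions (see Stanley [13, §6.6]). Balaji et al. [1] bound the degree of an annihilating polynomial using real quantifier elimination. Wang [14] recently gave a short argument under the additional assumption that the system defines a finite-dimensional algebra.

**What is new.** The contribution is the proof, which makes two simplifications.

1. One bijection gives (a), (b) and (c), including both sides of the inverse in (b). We never collect trees with the same value, so the coefficient recurrences in $\mathcal C$, the derivation graphs and the degree function on $\mathcal C$ disappear.
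2. Keeping a variable for every leaf color, terminal or not, makes the tree series the inverse of a polynomial map. Part (d) then needs only the fact that too many vectors are linearly dependent, followed by the extraction of one coefficient. It uses no elimination, Jacobian criterion or theory of field extensions.

No external theorem beyond elementary algebra is invoked. The proof also removes local finiteness, so it covers the unary–binary example of [6, §4.3.3], whose ground operad is infinite in arity one.

The ingredients are classical. Tree expansions of formal inverses appear in [2], and composition of operadic series in [4]. We reprove the hook formula [8] by the usual induction, and the algebraic dependence of $k+1$ polynomials in $k$ variables (see Perron [12]) by the usual count. Taking the lowest-order term of a perturbed equation is also a known device; compare Canny [3].

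## 3. The expansions: proof of (a), (b) and (c)

**Finiteness.** By (H), chains of consecutive unary nodes have length at most some $c$. In a tree with $n$ leaves, a path from the root meets at most $n-1$ nodes of arity at least two. The height is therefore at most $n-1+nc$. Since $R$ and $A$ are finite, there are finitely many trees with $n$ leaves.

Thus all sums over trees below are finite in each arity. By distributivity, we may expand their products term by term, even when different trees have the same value.

**The bijection.** Call a node a *tip* if all its children are leaves. Every nontrivial tree has a tip, for instance a deepest node.

Take a tree $\sigma$, choose some of its leaves, and graft a rule of matching color on each. This produces a tree $\tau$ with a set $V$ of marked tips, namely the new nodes. *Every pair $(\tau,V)$, where $V$ is a set of tips of $\tau$, arises exactly once.* Indeed, the inverse operation replaces each node of $V$, together with its children, by a single leaf. By operad associativity,
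$$\operatorname{ev}\tau=\operatorname{ev}\sigma\circ[z_1,\dots,z_n],$$
where $z_i$ is the rule grafted on leaf $i$, or a unit if that leaf was not chosen.

We use this in three ways.

**(a) Graft on exactly one leaf.** Multiplication by $\curvearrowleft r$ adds one node in all possible ways. Hence
$$r^{\curvearrowleft n}=\sum_{\deg\tau=n}\ell(\tau)\operatorname{ev}\tau,$$
where $\ell(\tau)$ counts the orderings of the nodes in which parents precede children. For $\tau=\rho(\tau_1,\dots,\tau_m)$ of degree $n$, such an ordering is the root followed by a shuffle of orderings of the $\tau_i$. So
$$\ell(\tau)=(n-1)!\prod_i\frac{\ell(\tau_i)}{(\deg\tau_i)!}.$$
Since $\tau!=n\prod_i\tau_i!$, induction from the trivial trees gives $\ell(\tau)=n!/\tau!$. Sum over $n$ and apply $\operatorname{adm}$.

**(b) Graft on any set of leaves, with signs.** Let $S=\sum_\tau\operatorname{ev}\tau$, summed over all trees. The bijection gives
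$$S\odot(u-r)=\sum_\tau\Big(\sum_{V\subseteq\operatorname{tips}(\tau)}(-1)^{|V|}\Big)\operatorname{ev}\tau=u,$$
because the inner sum vanishes unless $\tau$ is trivial. The recursive definition of a tree gives
$$S=u+r\odot S,\tag{1}$$
that is, $(u-r)\odot S=u$. So $S$ is the two-sided inverse of $u-r$. Apply $\operatorname{adm}$.

**(c) Graft on every leaf.** Starting from the perfect trees of height $n$, this produces each perfect tree of height $n+1$ exactly once. Hence $r^{\odot n}$ is the sum of the values of the perfect trees of height $n$. Therefore $P=\sum_n r^{\odot n}$ is the sum of the values of all perfect trees. Applying $\operatorname{adm}$ gives (c). ∎

By left linearity, we also have
$$P=u+P\odot r.\tag{2}$$

## 4. Counting: proof of (d) and (e)

Let $y=(y_1,\dots,y_k)$ be commuting variables. To a series $f$ associate the tuple $\bar f$ of power series
$$\bar f_a(y)=\sum_{x\text{ of output }a}f(x)\,y^{\operatorname{type}x}\qquad(a\in A).$$
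These have no constant term, and $\bar u=y$. Moreover $\overline{f\odot h}=\bar f(\bar h)$: for fixed $x$, summing over what is substituted at an input of color $b$ replaces its factor $y_b$ by $\bar h_b$.

Put $g=\bar r$, $F=\bar S$ and $G=\bar P$. All three have integer coefficients, and $g$ is a tuple of polynomials. Equations (1) and (2) become
$$F=y+g(F),\qquad G=y+G(g).\tag{3}$$

### Proof of (d)

Let $\varepsilon\in\{0,1\}^k$ be the indicator vector of $T$, and put
$$E(y)=\sum_{a\in I}F_a(y),\qquad s(t)=E(t\varepsilon).$$
The series $s$ counts admissible trees by their number of leaves. A derivation step adds one node, so $L$ is the set of values of admissible trees. If the system is unambiguous, (b) shows that each element of $L$ has exactly one tree, and then $s(t)=\sum_{x\in L}t^{|x|}$. We show that $s$ is always algebraic.

*Step 1: a dimension count.* Consider the following $k+1$ polynomials in $k$ variables $z=(z_1,\dots,z_k)$:
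$$p_a(z)=z_a-g_a(z)\quad(1\le a\le k),\qquad p_0(z)=\sum_{a\in I}z_a.$$
By (3), $p_a(F)=y_a$ for $1\le a\le k$. Also $p_0(F)=E$.

Let $d\ge1$ bound the degrees of these polynomials. The $(N+1)^{k+1}$ products $p_0^{n_0}\cdots p_k^{n_k}$ with $0\le n_i\le N$ have degree at most $(k+1)dN$ in each variable. They therefore lie in a $\mathbb Q$-vector space of dimension $((k+1)dN+1)^k$, and for large $N$ they are linearly dependent.

So there is a nonzero $Q\in\mathbb Q[y_1,\dots,y_k,X]$ with $Q(p_1,\dots,p_k,p_0)=0$. Substituting $z=F(y)$ gives
$$Q(y,E(y))=0.\tag{4}$$

*Step 2: specialization.* Setting $y=t\varepsilon$ might turn $Q$ into the zero polynomial. Instead, take new variables $w=(w_1,\dots,w_k)$ and expand
$$Q(t\varepsilon+w,X)=\sum_\beta Q_\beta(t,X)\,w^\beta.$$
This is nonzero, since at $t=0$ it equals $Q(w,X)$. Choose $\beta$ of least total degree with $Q_\beta\ne0$. By (4),
$$\sum_\gamma Q_\gamma\big(t,E(t\varepsilon+w)\big)\,w^\gamma=0\quad\text{in }\mathbb Q[[t,w]].$$
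By the choice of $\beta$, only the term $\gamma=\beta$ contributes to the coefficient of $w^\beta$. That coefficient is $Q_\beta(t,E(t\varepsilon))$. Thus $Q_\beta(t,s(t))=0$ with $Q_\beta\neq0$. ∎

### Proof of (e)

Let $U$ and $W$ be $k$-tuples of power series without constant term, with coefficients $U_{a,\alpha}$ and $W_{a,\alpha}$. The multinomial theorem gives
$$[y^\alpha]\,U_a(W)=\sum_{\operatorname{wt}\phi=\alpha}M(\phi)\,U_{a,m(\phi)}\prod_{b,\gamma}W_{b,\gamma}^{\,\phi(b,\gamma)}.$$
Here $\phi(b,\gamma)$ records how many factors $W_b$ contribute the monomial $y^\gamma$.

Take $(U,W)=(g,F)$ and then $(U,W)=(G,g)$. This shows that the two recurrences are exactly the equations (3), read coefficient by coefficient. So the coefficients of $F$ and $G$ solve them, and (b) and (c) give the stated interpretations.

For uniqueness, let $Jy$ be the linear part of $g$. The entries of the matrix $J^n$ count one-leaf trees with $n$ nodes, so $J$ is nilpotent by (H). Suppose one of the equations (3) had two distinct solutions without constant term. Let $\Delta\ne0$ be the lowest homogeneous part of their difference. The first equation would give $\Delta=J\Delta$, and the second would give $\Delta(y)=\Delta(Jy)$. In either case iteration gives $\Delta=0$, a contradiction. ∎

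This completes the proof of the Theorem.

## 5. A by-product: the sharp degree bound

A more careful count in Step 1 gives the Bézout-type bound. This section is not needed for the Theorem.

**Proposition.** *Assume* (H). *Let $d_a$ be the largest arity of a rule with output $a$, or $1$ if there is none. Then $s$ has degree at most $D=d_1\cdots d_k$ over $\mathbb Q(t)$. For any $d_1,\dots,d_k\ge2$, some unambiguous bud generating system attains this bound.*

*Proof.* In Step 1, use the products with $n_0\le D$ and $\sum_{a\in A}d_an_a\le N$. They have total degree at most $N+D$.

The map $\beta\mapsto(\lfloor\beta_a/d_a\rfloor)_a$ is at most $D$-to-one. It sends the $\binom{N+k}{k}$ vectors of $\mathbb N^k$ with sum at most $N$ to allowed vectors $(n_1,\dots,n_k)$. So there are at least $\frac{D+1}{D}\binom{N+k}{k}$ products. For large $N$ this exceeds the dimension $\binom{N+D+k}{k}$. Hence $Q$ can be chosen with $\deg_XQ\le D$, and Step 2 does not increase this degree.

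For sharpness, let $\mathcal O$ be free on generators $\omega_a$ of arity $d_a$. Take the rules $(a,\omega_a,a^{d_a})$ for $a\in A$ and $(a,1_{\mathcal O},a+1)$ for $a<k$, with $I=\{1\}$ and $T=\{k\}$. Hypothesis (H) holds. The value of a tree determines its branching nodes, and the colors then force its unary chains, so the system is unambiguous.

Put $q_a(X)=X-X^{d_a}$. At $y=t\varepsilon$, equation (3) reads $q_a(F_a)=F_{a+1}$ for $a<k$ and $q_k(F_k)=t$. Thus $s$ is a root of $(q_k\circ\cdots\circ q_1)(X)-t$, which has degree $D$ in $X$. This polynomial is linear in $t$ with leading coefficient $-1$, so it is irreducible in $\mathbb Q[t,X]$. By Gauss's lemma it is irreducible over $\mathbb Q(t)$. ∎
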